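\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ex}{ex}
\newcommand{\E}{\mathbb{E}}

\title{The Tur\'an $K_4^-$-density of the tetrahedron, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_4$ and $K_4^-$ be the $3$-graphs on four vertices with four and three edges respectively, and let $\pi_{K_4^-}(K_4)$ be the largest asymptotic density of $K_4^-$ in $K_4$-free $3$-graphs. Falgas-Ravry and Vaughan used a computer-generated flag algebra certificate to show that
\[\pi_{K_4^-}(K_4)=16/27.\]
We give a proof that needs no computer. Three applications of the Cauchy--Schwarz inequality leave a single troublesome configuration on five vertices, and a discharging argument deals with it. We also include short proofs of their results on the inducibility of the $3$-graph $4.2$ and of out-stars.
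\end{abstract}

\section{Introduction}

\subsection{Basic notation and definitions}

A \emph{$3$-graph} is a set of vertices together with a family of triples of vertices, its \emph{edges}. We abbreviate $\{x,y,z\}$ to $xyz$, and similarly for other small sets. We write $S+x$ and $S-x$ for $S\cup\{x\}$ and $S\setminus\{x\}$. The $3$-graphs on four vertices with four, three and two edges are denoted by $K_4$, $K_4^-$ and $4.2$.

Let $H$ be a $3$-graph on $h$ vertices and $\mathcal F$ a family of $3$-graphs. Write $\ex_H(n,\mathcal F)$ for the greatest number of $h$-sets inducing $H$ in an $n$-vertex $3$-graph with no subgraph in $\mathcal F$. By averaging, $\ex_H(n,\mathcal F)/\binom nh$ is nonincreasing in $n$. Its limit $\pi_H(\mathcal F)$ is the \emph{Tur\'an $H$-density} of $\mathcal F$, and $\pi_H(\emptyset)$ is the \emph{inducibility} of $H$. The same notation is used for directed graphs.

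\subsection{Previous work on the tetrahedron}

In \emph{Tur\'an's construction} the vertices are split evenly into parts $V_i$, $i\in\mathbb Z_3$. The edges are the triples meeting all three parts, and those with two vertices in some $V_i$ and one in $V_{i+1}$. This $3$-graph is $K_4$-free, and Tur\'an conjectured that its asymptotic edge density $5/9$ is best possible. The conjecture is open; see~\cite{JPILY} for a recent upper bound.

The construction is known to be optimal for several related problems. Razborov~\cite{R10} proved the conjecture for $3$-graphs in which no four vertices span exactly one edge. Falgas-Ravry and Vaughan~\cite{FRV} showed that the construction asymptotically maximises the number of copies of $K_4^-$, and Balogh, Clemen and Lidick\'y~\cite{BCL} did the same for the sum of the squared codegrees. All three proofs are computer-assisted. In particular, the upper bound in~\cite{FRV} comes from a semi-definite program, whose solution is supplied as a separate file to be checked by machine. We know of no earlier proof of that bound by hand.

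\subsection{Flag algebras by hand}

We use the principle underlying Razborov's semi-definite method~\cite{R07}, in the following form. Throughout, $o(1)$ refers to $n\to\infty$.

\begin{lemma}\label{squares}
Fix $k$ and $M$. For each $k$-subset $R$ of an $n$-set and each $x\notin R$, let $f(R,x)$ be a vector of length at most $M$ in a Euclidean space depending only on $R$. If $R$ and distinct $x,y\notin R$ are chosen uniformly at random, then $\E\langle f(R,x),f(R,y)\rangle\ge -o(1)$.
\end{lemma}

\begin{proof}
For each $R$ we have $\sum_{x\ne y}\langle f(R,x),f(R,y)\rangle\ge\bigl|\sum_xf(R,x)\bigr|^2-nM^2\ge -nM^2$.
\end{proof}

Some further ideas are borrowed. Razborov~\cite{R10} already combines a square rooted at one vertex with squares rooted at $4$-sets, and it is standard to use functions with mean zero on the extremal example (see~\cite[Section~2.2]{FRV11}). Our encoding of $5$-sets by graphs is the classical duality between Tur\'an systems and coverings. What makes a proof by hand possible is that the squares can be chosen so that all of the deficit falls on one $5$-vertex configuration. We then only have to examine how a sixth vertex attaches to that configuration, and need not list the $K_4$-free $3$-graphs on six vertices.

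\subsection{Contents and structure of the paper}

Section~2.1 states the main theorem, and Sections~2.2--2.4 prove its upper bound. Sections~2.5 and~3 are independent of this proof. They treat the other two results displayed in the abstract of~\cite{FRV}.

\section{Main results}

\subsection{Forbidding $K_4$}

\begin{theorem}[Falgas-Ravry, Vaughan~\cite{FRV}]\label{main}
\[\pi_{K_4^-}(K_4)=16/27.\]
\end{theorem}

In Tur\'an's construction, a $4$-set spans three edges if it meets all three parts, or if it has three vertices in $V_i$ and one in $V_{i+1}$. Every other $4$-set spans at most two edges. This gives the lower bound $4/9+4/27=16/27$.

For the upper bound, fix a $K_4$-free $3$-graph on $n$ vertices and call its non-edges \emph{red} triples. Every $4$-set contains a red triple. Let $q$ be the proportion of $4$-sets containing exactly one. We must show that $q\le16/27+o(1)$.

\subsection{Five vertices}

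For a $5$-set $S$, let $\Gamma(S)$ be the graph on $S$ in which $xy$ is an edge if $S-x-y$ is red. The degree $d_x$ of $x$ is the number of red triples in $S-x$. So $\Gamma(S)$ has no isolated vertex, and its leaves correspond to the copies of $K_4^-$ in $S$.

Suppose $\Gamma=\Gamma(S)$ has $\ell$ leaves, $m$ edges and $\mu$ pairs of disjoint edges. Let $c_{xy}$ be the number of common neighbours of $x$ and $y$, let $(t_1,t_2,t_3,t_4)=(2,-1,-2,-1)$, and put
\[A=\sum_{xy\in E(\Gamma)}t_{d_x}t_{d_y},\qquad B=\sum_{xy\notin E(\Gamma)}d_xd_y(3c_{xy}-d_xd_y),\qquad C=27\mu-36m+80,\]
where the sums are over unordered pairs of distinct vertices. The \emph{weight} of $S$ is
\[w(S)=80-57\ell+40m-30\mu-3A-3B.\]

\begin{lemma}\label{five}
For a uniformly random $5$-set $S$ we have $95(16-27q)\ge9\,\E w(S)-o(1)$.
\end{lemma}

\begin{proof}
We have $\E\ell=5q$ and $1520-513\ell=9w+27A+27B+10C$. It is therefore enough to show that each of $A,B,C$ has mean at least $-o(1)$.

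For $A$, apply Lemma~\ref{squares} with $k=3$. Take $f(R,x)=t_i$ if $R$ is red and $R+x$ contains $i$ red triples, and $f(R,x)=0$ if $R$ is not red.

For $B$, take $f(R,x)=0$ if $R$ is red. Otherwise let $N=\{z\in R: R-z+x\text{ is red}\}$ and take $f(R,x)=|N|\bigl(\mathbf 1_N-\frac{|N|}3\mathbf 1_R\bigr)\in\mathbb R^R$. As $N$ is the neighbourhood of $y$ in $\Gamma(R+x+y)$, the term of $B$ indexed by $xy$ is $3\langle f(R,x),f(R,y)\rangle$.

For $C$, given a vertex $z$ and a pair $p\not\ni z$, let $f(z,p)=5$ if $p+z$ is red and $f(z,p)=-4$ otherwise. The sum of $f(z,p)f(z,p')$ over the $15$ partitions of $S$ into a vertex $z$ and two pairs $p,p'$ is $81\mu-108m+240=3C$. For fixed $z$ and independent random pairs $p,p'$, the mean of this product is a square, and $p,p'$ are disjoint with probability $1-o(1)$.
\end{proof}

Table~\ref{weights} lists the graphs on five vertices with no isolated vertex. Only $K_2\cup P_3$ has negative weight. We call the corresponding $5$-sets \emph{bad}, and write $(ab|cd|v)$ for the bad set whose red triples are $abc$, $abd$ and $cdv$.

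\begin{table}[ht]
\centering\small
\begin{tabular}{llcrrrr}
Edges & Name & Degrees & $\mu$ & $A$ & $B$ & $w$\\ \hline
$12,13,45$ & $K_2\cup P_3$ & 21111 & 2 & 0 & $-10$ & $-58$\\
$12,13,14,15$ & star & 41111 & 0 & $-8$ & 12 & 0\\
$12,13,14,25$ & fork & 32111 & 2 & $-8$ & 4 & 21\\
$12,23,34,45$ & path & 22211 & 3 & $-2$ & $-9$ & 69\\
$12,13,23,45$ & $K_2\cup K_3$ & 22211 & 3 & 7 & $-24$ & 87\\
$12,13,23,14,15$ & cricket & 42211 & 2 & $-1$ & 10 & 79\\
$12,13,23,14,25$ & bull & 33211 & 3 & 0 & 3 & 67\\
$12,13,23,14,45$ & & 32221 & 4 & 5 & $-16$ & 136\\
$12,23,34,14,15$ & banner & 32221 & 4 & 2 & 8 & 73\\
$12,23,34,45,15$ & & 22222 & 5 & 5 & $-20$ & 175\\ \hline
all but $12,13,23,45$ & $K_{2,3}$ & 33222 & 6 & 12 & 24 & 32\\
all but $12,23,34,45$ & & 33222 & 6 & 13 & $-8$ & 125\\
all but $12,23,34,14$ & & 42222 & 5 & 6 & $-16$ & 200\\
all but $12,13,23,14$ & dart & 43221 & 4 & 6 & 12 & 89\\
all but $12,13,14,25$ & kite & 33321 & 5 & 12 & $-4$ & 89\\
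all but $12,13,23$ & & 44222 & 6 & 7 & 24 & 87\\
all but $12,23,34$ & & 43322 & 7 & 14 & $-4$ & 120\\
all but $12,13,45$ & & 33332 & 8 & 24 & 0 & 48\\
all but $12,13,14$ & & 43331 & 6 & 16 & 0 & 75\\
all but $12,13$ & & 44332 & 9 & 15 & 0 & 85\\
all but $12,34$ & & 43333 & 10 & 24 & 0 & 28\\
all but $12$ & & 44433 & 12 & 15 & 0 & 35\\
all & & 44444 & 15 & 10 & 0 & 0\\ \hline
\end{tabular}
\caption{The possible graphs $\Gamma(S)$ and their weights.}\label{weights}
\end{table}

\subsection{One more square}

It remains to prove that $\E w\ge-o(1)$. To this end we define a vector $\xi(Q,x)$ for every $4$-set $Q$ and vertex $x\notin Q$. Put $\kappa=0.735$.

If $Q$ contains at least three red triples, let $\xi(Q,x)=0$.

If $Q$ contains two red triples, let $\xi(Q,x)$ be the following real number.
\[
\begin{array}{c|ccccccc}
\Gamma(Q+x)&K_2\cup P_3&\text{fork}&K_{2,3}&\text{cricket}&\text{path}&\text{banner}&\text{any other}\\ \hline
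\xi(Q,x)&-4&0&1.21&2\kappa&1.5&1.8&2
\end{array}
\]

Finally, suppose that $Q=T+o$ and that $T$ is its only red triple. Say that $(Q,x)$ has \emph{type} $(i,j)$ if $x$ forms a red triple with exactly $i$ pairs from $T$, and $xoz$ is red for exactly $j$ vertices $z\in T$. If $j$ is $1$ or $2$, then one $z\in T$ differs from the other two in this last respect, and we call it \emph{marked}.

In $\Gamma(Q+x)$ the vertex $x$ is a leaf attached to $o$, the vertex $o$ has $i$ other neighbours, and $T$ spans $j$ edges. Hence $Q+x$ is bad exactly for types $(1,1)$ and $(0,2)$, and gives a cricket exactly for type $(3,1)$. In type $(1,1)$ with $z$ marked, $T-z+x$ must be red, since $z$ is not isolated. Choose vectors $e_z$, $z\in T$, with $|e_z|^2=6$ and $\langle e_z,e_{z'}\rangle=3$ for $z\ne z'$; the three permutations of $\sqrt3\,(1,1,0)$ will do. With $z$ the marked vertex, define
\[
\begin{array}{c|cccc}
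\text{type}&(1,1)&(0,2)&(3,1)&\text{any other}\\ \hline
\xi(Q,x)&e_z&-e_z&\kappa e_z&0
\end{array}
\]
Thus, if $S=(ab|cd|v)$, then
\begin{equation}\label{badvectors}
\xi(S-x,x)=-e_v,\ -e_v,\ e_d,\ e_c,\ -4\qquad\text{for }x=a,\ b,\ c,\ d,\ v\text{ respectively}.
\end{equation}
If $\Gamma(S)$ is a cricket with leaves $x$ and $y$, then $\xi(S-x,x)=\kappa e_y$.

(In Tur\'an's construction, the values of $\xi(Q,\cdot)$ on the three parts are $2,2,-4$, or $0,e_z,-e_z$, or all zero, so they sum to zero. The remaining constants concern configurations absent from the construction, and are tuned to the estimates below.)

For a $6$-set $W$ and distinct $x,y\in W$, put $P_{xy}=\langle\xi(Q,x),\xi(Q,y)\rangle$, where $Q=W-x-y$.

\begin{lemma}\label{six}
Every $6$-set $W$ satisfies
\begin{equation}\label{sixineq}
\frac4{29}\sum_{x\in W}w(W-x)\ \ge\ 2\sum_{\{x,y\}\subset W}P_{xy}.
\end{equation}
\end{lemma}

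\begin{proof}[Proof of Theorem~\ref{main}]
Average \eqref{sixineq} over $W$. Lemma~\ref{squares} with $k=4$ gives $\E w\ge-o(1)$, and Lemma~\ref{five} then gives $q\le16/27+o(1)$. The lower bound was proved in Section~2.1.
\end{proof}

\subsection{Six vertices}

\begin{proof}[Proof of Lemma~\ref{six}]
Give each $5$-set $S\subset W$ the \emph{charge}
\[\frac4{29}w(S)-\sum_{x\in S}|\xi(S-x,x)|^2,\]
and give each $4$-set $Q=W-x-y$ the charge $|\xi(Q,x)-\xi(Q,y)|^2$. On expanding these last squares, we see that \eqref{sixineq} says that the total charge is nonnegative.

A bad set has charge $-8-16-4\cdot6=-48$. Every other $5$-set has nonnegative charge by Table~\ref{weights}. Indeed, for $K_{2,3}$, the cricket and the banner we have
\[\tfrac{128}{29}>3\cdot1.21^2,\qquad\tfrac{316}{29}>20\kappa^2,\qquad\tfrac{292}{29}>3\cdot1.8^2.\]
Moreover,
\begin{equation}\label{spare}
\text{a fork has charge more than $2.89$, and a path or a bull more than $2.76$.}
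\end{equation}
For each remaining graph, $w$ is at least $29$ times the number of vertices of degree $2$.

We may thus assume that $W$ contains a bad set. Move the charge by two rules.
\begin{enumerate}
\item[(R1)] Each $4$-set divides its charge equally among the bad subsets of $W$ containing it, if there are any.
\item[(R2)] Each $5$-set that is not bad divides its charge equally among all bad subsets of $W$.
\end{enumerate}
We show that every bad set receives at least $48$, unless $W$ is isomorphic to one of four exceptions, for which we check \eqref{sixineq} directly.

Let $S=(ab|cd|v)$ and $W=S+u$. The red triples of $W$ are determined by the set $U$ of pairs $p\subset S$ for which $p+u$ is red. Put
\[X=U\cap\{ac,ad,bc,bd\},\qquad Y=\{x: xv\in U\}.\]
We are free to swap $a$ with $b$, and $c$ with $d$. Since $abuv$ contains a red triple,
\begin{equation}\label{abuv}
ab\in U\quad\text{or}\quad Y\cap\{a,b\}\neq\emptyset.
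\end{equation}

\medskip\noindent\textbf{The exceptions.} These are as follows.
\begin{center}\small
\begin{tabular}{ll|ccccc}
&$U$&$W-a$&$W-b$&$W-c$&$W-d$&$W-v$\\ \hline
$W_1$&$cd,av,bv,cv$&fork&fork&$(uv|ab|d)$&$K_2\cup K_3$&$(ab|cd|u)$\\
$W_2$&$cd,av,cv,dv$&star&cricket&$(uv|ad|b)$&$(uv|ac|b)$&$(ab|cd|u)$\\
$W_3$&$ab,ac,bc,cv,dv$&fork&fork&$(ab|du|v)$&cricket&cricket\\
$W_4$&$ac,ad,bc,bv$&$(bu|cv|d)$&$(au|cd|v)$&$(ad|bu|v)$&fork&banner
\end{tabular}
\end{center}
The cricket in $W_2$ has leaves $u,v$. In $W_3$, the cricket $W-d$ has leaves $c,u$ and the cricket $W-v$ has leaves $a,b$. By \eqref{badvectors}, the nonzero products are
\begin{align*}
W_1:\quad&P_{uv}=16,\quad P_{cu}=P_{cv}=-6,\quad P_{cd}=-8;\\
W_2:\quad&P_{uv}=16,\quad P_{cd}=6,\quad P_{cu}=P_{cv}=P_{du}=P_{dv}=-3,\\
&P_{bu}=P_{bv}=-6\kappa,\quad P_{bc}=P_{bd}=-8\kappa;\\
W_3:\quad&P_{cu}=6,\quad P_{cd}=P_{du}=6\kappa,\quad P_{cv}=P_{uv}=-8\kappa;\\
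W_4:\quad&P_{bu}=6,\quad P_{ac}=-6,\quad P_{ab}=P_{au}=P_{bc}=P_{cu}=3,\quad P_{bv}=P_{cv}=P_{uv}=-7.2.
\end{align*}
So \eqref{sixineq} becomes, respectively,
\[-\tfrac{180}{29}\ge-8,\qquad-\tfrac{612}{29}\ge-21.16,\qquad\tfrac{336}{29}\ge6.12,\qquad-\tfrac{552}{29}\ge-19.2,\]
all of which hold. Two further choices of $U$ give the same $3$-graphs. Renaming $u,v,c,a,b,d$ as $a,b,c,d,v,u$ in $W_2$ gives $U=\{ab,ac,bc,dv\}$. Renaming $b,u,c,v,d,a$ as $a,b,c,d,v,u$ in $W_4$ gives $U=\{ac,bc,av,bv\}$.

\medskip\noindent\textbf{The amounts received.} Let $g_x$ be the amount that $S$ receives from $S-x$ under (R1). From here on, decimals are rounded down. If $W-v$ is bad then $g_v=0$. Otherwise $g_v=(4+\xi(S-v,u))^2$, which is
\[
\begin{array}{c|cccccc}
\Gamma(W-v)&\text{fork}&K_{2,3}&\text{cricket}&\text{path}&\text{banner}&\text{any other}\\ \hline
g_v&16&27.14&29.9&30.25&33.6&36
\end{array}
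\]
For $x\ne v$, the amount $g_x$ depends on the type of $(S-x,u)$, and on whether its marked vertex is the same as that of $(S-x,x)$. The charge is halved for types $(1,1)$ and $(0,2)$, so \eqref{badvectors} gives
\[
\begin{array}{l|cccc}
\text{type of }(S-x,u)&(1,1)&(0,2)&(3,1)&\text{any other}\\ \hline
x\in\{a,b\},\text{ same mark}&12&0&18&6\\
x\in\{a,b\},\text{ otherwise}&9&3&13&6\\
x\in\{c,d\},\text{ same mark}&0&12&0.4&6\\
x\in\{c,d\},\text{ otherwise}&3&9&4.8&6
\end{array}
\]
The edges of $\Gamma(W-v)$ are $uc$, $ud$, and the complements in $abcd$ of the pairs of $U$ lying in $abcd$. In particular, $\Gamma(W-v)$ is a fork or a cricket exactly when $cd\notin U$ and, up to symmetry, $X=\{ac,bc\}$.

\medskip\noindent\textbf{Case 1: $W-v$ is bad.} Then $cd$ is the only pair of $U$ inside $abcd$. Each of $acuv$, $aduv$, $bcuv$, $bduv$ contains a red triple, so $Y$ contains $ab$ or $cd$. By \eqref{abuv} and symmetry, $Y$ is $ab$, $abcd$, $abc$ or $acd$. In the first two cases $(g_a,g_b,g_c,g_d)$ is $(12,12,12,12)$ and $(18,18,6,6)$, with sum $48$. The last two cases are $W_1$ and $W_2$.

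\medskip\noindent\textbf{Case 2: $W-v$ is not bad, a fork or a cricket, and $U$ has a pair inside $cdv$.} Neither $(S-a,u)$ nor $(S-b,u)$ has type $(0,2)$, so $g_a+g_b\ge12$. This is enough if $g_v=36$. If $\Gamma(W-v)$ is a path or a banner, then it is triangle-free, so $cd$ is not one of its edges and $ab\notin U$. For $x\in\{c,d\}$ this excludes type $(3,1)$, and type $(1,1)$ with the same mark. Hence $g_c,g_d\ge3$, while $g_v>30$. If $\Gamma(W-v)=K_{2,3}$, then $(S-c,u)$ and $(S-d,u)$ have $i=2$. Hence $g_c=g_d=6$, while $g_v>24$.

\medskip\noindent\textbf{Case 3: all other $U$.} Here $cd\notin U$. Suppose first that $U$ has no pair inside $cdv$. Since $acdu$, $acvu$ and $advu$ contain red triples, $U$ contains at least two of $ac,ad,av$. Likewise it contains at least two of $bc,bd,bv$. Unless $\Gamma(W-v)$ is a fork or a cricket, this leaves, up to symmetry, the first six rows of Table~\ref{cases}.

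If $\Gamma(W-v)$ is a fork or a cricket, take $X=\{ac,bc\}$. Since $aduv$ and $bduv$ contain red triples, $Y$ contains $d$ or $ab$. Up to symmetry, this leaves the last eight rows.

\begin{table}[ht]
\centering\small
\begin{tabular}{ll|cc|cccl|cccl}
&&&&\multicolumn{4}{c|}{$ab\in U$}&\multicolumn{4}{c}{$ab\notin U$}\\
$X$&$Y$&$g_a$&$g_b$&$g_c$&$g_d$&$g_v$&sum&$g_c$&$g_d$&$g_v$&sum\\ \hline
$ac,bd$&$ab$&3&3&6&6&36&54&6&6&30.25&48.25\\
$ac,ad,bc$&$b$&3&0&6&4.8&36&49.8&\multicolumn{4}{c}{$W_4$}\\
&$ab$&3&6&6&6&36&57&6&6&33.6&54.6\\
$ac,ad,bc,bd$&$\emptyset$&0&0&6&6&36&48&\multicolumn{4}{c}{excluded by \eqref{abuv}}\\
&$a$&0&6&4.8&4.8&36&51.6&6&6&27.14&$45.14^*$\\
&$ab$&6&6&6&6&36&60&6&6&27.14&51.14\\ \hline
$ac,bc$&$d$&9&9&\multicolumn{4}{c|}{$W_2$}&\multicolumn{4}{c}{excluded by \eqref{abuv}}\\
&$cd$&6&6&\multicolumn{4}{c|}{$W_3$}&\multicolumn{4}{c}{excluded by \eqref{abuv}}\\
&$ad$&9&6&6&4.8&29.9&55.7&9&6&16&$46^*$\\
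&$acd$&6&6&6&6&29.9&53.9&9&6&16&$43^*$\\
&$ab$&3&3&6&6&29.9&$47.9^*$&\multicolumn{4}{c}{$W_4$}\\
&$abc$&6&6&6&6&29.9&53.9&12&6&16&$46^*$\\
&$abd$&6&6&6&6&29.9&53.9&6&6&16&$40^*$\\
&$abcd$&6&6&6&6&29.9&53.9&6&6&16&$40^*$\\ \hline
\end{tabular}
\caption{The amounts received under (R1) in Case 3.}\label{cases}
\end{table}

Only the seven starred sums are less than $48$. We list these cases below, in the same order. In each of them, \eqref{spare} shows that the forks, paths and bulls make up the shortfall under (R2); remember that $S$ itself is one of the bad sets sharing their charge.
\begin{center}\small
\begin{tabular}{l|ccccc|cl}
$Y$&$W-a$&$W-b$&$W-c$&$W-d$&$W-v$&needed&received\\ \hline
$a$&bad&$K_2\cup K_3$&fork&fork&$K_{2,3}$&2.86&$\ge2\cdot2.89/2$\\
$ad$&bad&path&bad&fork&fork&2&$\ge3\cdot2.76/3$\\
$acd$&fork&bull&bad&bull&fork&5&$\ge4\cdot2.76/2$\\
$ab$&bad&bad&fork&dart&cricket&0.1&$\ge2.76/3$\\
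$abc$&fork&fork&bad&kite&fork&2&$\ge3\cdot2.76/2$\\
$abd$&path&path&$K_2\cup K_3$&banner&fork&8&$\ge3\cdot2.76$\\
$abcd$&bull&bull&$K_2\cup K_3$&kite&fork&8&$\ge3\cdot2.76$
\end{tabular}
\end{center}
So if $W$ is not one of the exceptions, then every bad set receives at least $48$, and the total charge is nonnegative.
\end{proof}

\subsection{Inducibility}

The next result needs only one application of Lemma~\ref{squares}. We claim no novelty for the argument, whose lower bound is the well-known random two-graph.

\begin{theorem}[Falgas-Ravry, Vaughan~\cite{FRV}]
\[\pi_{4.2}(\emptyset)=3/4.\]
\end{theorem}

\begin{proof}
Give edges the sign $1$ and non-edges the sign $-1$, and let $Z$ be the sum of the four signs in a random $4$-set. Any two of its triples share a pair, so Lemma~\ref{squares} with $k=2$ gives $\E Z^2\ge4-o(1)$. Now $Z^2\le16$ always, and $Z=0$ on copies of $4.2$. These copies therefore have density at most $3/4+o(1)$.

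Conversely, take a uniformly random graph, and let the edges of the $3$-graph be the triples containing an odd number of its edges. On any $4$-set, the eight patterns with an even number of triples are equally likely, and six of them are copies of $4.2$.
\end{proof}

\section{A digression on out-stars}

The \emph{out-star} $\vec S_k$ consists of a centre and $k-1$ leaves, with an arc from the centre to each leaf. Falgas-Ravry and Vaughan~\cite{FRV} found its inducibility for small $k$ by computer and conjectured the general formula, which was proved by Huang~\cite{H14}. Here is a direct argument.

\begin{theorem}[Falgas-Ravry, Vaughan~\cite{FRV}; Huang~\cite{H14}]
For every $k\ge3$,
\[\pi_{\vec S_k}(\emptyset)=\alpha_k:=\max_{0\le x<1}\frac{kx(1-x)^{k-1}}{1-x^k}.\]
In particular, $\pi_{\vec S_3}(\emptyset)=2\sqrt3-3$.
\end{theorem}

\begin{proof}
Write $\pi=\pi_{\vec S_k}(\emptyset)$. Take an extremal directed graph on $\lfloor xn\rfloor$ vertices, and add all arcs from it to an independent set of $n-\lfloor xn\rfloor$ new vertices. This shows that $\pi\ge x^k\pi+kx(1-x)^{k-1}$, and hence that $\pi\ge\alpha_k$.

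Now take any directed graph on $n$ vertices. For a vertex $u$, let $s=s(u)>0$ be the proportion of vertices not adjacent to $u$, including $u$ itself. Let $r=r(u)$ be the proportion that send an arc to $u$ and receive none from it. Counting stars from one of their leaves, we see that the density of $\vec S_k$ is at most $\E_u[krs^{k-2}]+o(1)$. The definition of $\alpha_k$, with $x=r/(r+s)$, gives
\[krs^{k-2}\le\alpha_k\frac{(r+s)^k-r^k}{s}=\alpha_k\sum_{j=1}^kr^{j-1}(r+s)^{k-j}.\]
Choose vertices $u_1,\dots,u_k$ independently and uniformly. Then $\E_u[r^{j-1}(r+s)^{k-j}]$ is the probability that $u_j$ receives an arc from each of $u_1,\dots,u_{j-1}$ and sends an arc to none of $u_1,\dots,u_k$. These $k$ events are pairwise disjoint, so their probabilities sum to at most $1$. Thus $\pi\le\alpha_k$. For $k=3$ the maximum is attained at $x=(\sqrt3-1)/2$.
\end{proof}

\end{document}
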